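# The Iarrobino–Kanev small tangent space conjecture in higher degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iarrobino and Kanev conjectured that a general form of odd degree $d$ in $n\ge4$ variables satisfies the small tangent space condition, apart from a few exceptions. Szafarczyk proved the case $d=3$. In characteristic zero we prove the conjecture for all odd $d$ when $n\ge 6$, and for all odd $d\ge65$ when $n=4,5$. The finitely many remaining cases follow from the two cases $(n,d)=(4,15)$ and $(5,5)$. For every $n\ge4$ we obtain infinitely many generically smooth elementary components of the Gorenstein locus of the Hilbert scheme of points of $\mathbb A^n$.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $0$ and let $S=k[x_1,\dots,x_n]$. Let $f\in S_d^*$ be a general form of odd degree $d=2N-1\ge3$, and put $I=\operatorname{Ann}(f)$. The ideal $I$ starts in degree $N$, and $\dim (S/I^2)_{d+1}\ge n$. The *small tangent space condition* is
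$$\dim (S/I^2)_{d+1}=n,\qquad (S/I^2)_{d+2}=0 .$$
Equivalently, the only tangent vectors of negative degree to the Hilbert scheme at $I$ are the translations.

**Conjecture** (Iarrobino–Kanev [IK, Conjecture 6.30]). For odd $d$, the condition holds if

1. $n=4$ and $d\ge15$; or
2. $n=5$ and $d\ge5$; or
3. $n\ge6$, $d\ge3$ and $(n,d)\ne(7,3)$.

**Previous results.** The method of small tangent spaces is due to Iarrobino and Emsalem [IE]. Individual pairs $(n,d)$ can be tested by computer, as in [IK, Lemma 6.21]. The best general result I know is Szafarczyk's theorem [Sz]: *the condition holds for $d=3$ when $n=6$ or $n\ge8$.* That paper says that for $d>3$ essentially nothing is known.

In four variables, Jelisiejew's problem list [Je], updated in 2026, records a single known nonsmoothable component of the Gorenstein locus. Oszer [Os, §1.2] records as open whether a Gorenstein algebra in four variables can have only trivial negative tangents.

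**Theorem A.** *Let $d$ be odd.*

1. *The small tangent space condition holds for all $n\ge6$ and $d\ge5$.*
2. *It holds for $n\in\{4,5\}$ and all $d\ge65$.*
3. *Suppose $n=4$, $d\ge15$, or $n=5$, $d\ge5$. If the condition holds for $(n,d)$, it holds for $(n,d+2)$.*

**Corollary B.** *In cases 1 and 2 of Theorem A, put $l=2\binom{n+N-1}{n}$. Then $I$ is a smooth point of an elementary component of $\operatorname{Hilb}_l(\mathbb A^n)$ of dimension $\binom{n+d}{n}-l+n$.*

Together with [Sz], this proves part 3 of the conjecture in full. It also answers the four-variable question affirmatively.

**What is not proved.** There remain 55 pairs, all with $n\in\{4,5\}$ and $d\le63$. By Theorem A(3) they follow from $(4,15)$ and $(5,5)$. For those two it suffices to exhibit one form each for which $\operatorname{Sym}^2I_N\to S_{2N}$ has rank $965$, respectively $205$, with $I_{N-1}=0$. I have not carried out these computations and do not use them.

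The proof is an induction on $n$ and $d$. It degenerates $f$ to a form supported on a hyperplane, in the spirit of the Horace method [AH]. The theorem of [Sz] is used only to start the induction for part 1.

## 2. Preliminaries

Let $R$ be a polynomial ring and $D$ its space of derivations with constant coefficients. For $a\in R_i$ and $g\in R_j^*$, let $a\circ g$ be the functional $r\mapsto g(ar)$. Evaluation at $p$ is written $\mathrm{ev}_p$. A product of subspaces means the span of the products.

Call $g\in R_{2N-1}^*$ *compressed* if the map $R_N\to R_{N-1}^*$, $a\mapsto a\circ g$, is onto. A general $g$ is compressed, because a sum of evaluations at $\dim R_{N-1}$ general points is. For compressed $g$, put
$$U(g)=\operatorname{Ann}(g)_N,\qquad K(g)=\{\Lambda\in R_{2N}^*:\Lambda(U(g)^2)=0\}.$$
Each $\Lambda\in K(g)$ determines a unique linear map $\varphi_\Lambda:U(g)\to R_{N-1}$ with
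$$\Lambda(ur)=g(\varphi_\Lambda(u)\,r)\qquad(u\in U(g),\ r\in R_N).\tag{2.1}$$
For $\partial\in D$, the composite $g\partial$ lies in $K(g)$, and $\varphi_{g\partial}=\partial$. Let $\kappa(n,N)$ be $\dim K(g)$ for general $g$ in $n$ variables. Thus $\kappa(n,N)\ge n$, and $\kappa(n,1)=n$.

**Lemma 2.1.** *Let $n\ge3$ and $N\ge2$. If $\kappa(n,N)=n$, then the small tangent space condition and the conclusion of Corollary B hold for $d=2N-1$.*

*Proof.* Regard functionals as polynomials on which $S$ acts by differentiation. Then $K(f)$ consists of the products of $f$ with linear forms. If $\Lambda$ annihilates $(I^2)_{d+2}$, all its partial derivatives lie in $K(f)$. By Euler's formula $f\mid\Lambda$, and since $f$ is irreducible, $f^2\mid\Lambda$. As $2d>d+2$, we get $\Lambda=0$.

The tangent space $\operatorname{Hom}(I,S/I)\cong(I/I^2)^*$ therefore has dimension $\binom{n+d}{n}+n-l$.

We compare it with the family of compressed algebras [Ia]. A polynomial $F$ of degree $d$ has apolar length at most $2\dim S_{\le N-1}=l$, with equality near $f$. Two polynomials have the same annihilator exactly when they differ by a unit of the apolar algebra. These algebras and their translates form an irreducible family of local schemes through $I$, of dimension $\binom{n+d}{n}-l+n$. This equals the tangent dimension. ∎

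Let $A\subset R_i$ and $B\subset R_j$. A *relation* is an element of $\ker(A\otimes B\to R_{i+j})$. A bilinear form on $A\times B$ is *Hankel* if it equals $\gamma(ab)$ for some $\gamma\in R_{i+j}^*$. Equivalently, it vanishes on all relations.

We use two standard tools. The first is upper semicontinuity of the dimension of the solution space of a linear system. The second is the *incidence count*: if each point of a variety $X$ imposes at least $c$ independent linear conditions on $\mu$, varying algebraically, then the points whose conditions are satisfied by a general $\mu$ form a set of dimension at most $\dim X-c$. In particular, for $B\subset R_i$ and general $\mu\in R_j^*$,
$$\dim(B\cap\operatorname{Ann}\mu)=\max(0,\ \dim B-\dim R_{j-i}).\tag{2.2}$$

### Ternary forms

Let $T=k[x_1,x_2,x_3]$ and $N\ge2$. Let $Q$ be a skew $(N+1)\times(N+1)$ matrix of quadratic forms, and put $\mathbf x=(x_1,x_2,x_3,0,\dots,0)^t$. Set
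$$\mathbf Q=Q\quad(N\text{ even}),\qquad \mathbf Q=\begin{pmatrix}Q&\mathbf x\\-\mathbf x^t&0\end{pmatrix}\quad(N\text{ odd}).$$
Call $Q$ *admissible* if $\mathbf Q$ has corank $1$ at every point of $\mathbb P^2$.

A general $Q$ is admissible, because corank $\ge3$ has codimension $3$ among skew forms on a space of odd dimension. For odd $N$, apply this to the restriction of $Q(p)$ to $\mathbf x(p)^\perp$, which has the same corank as $\mathbf Q(p)$.

Let $Q$ be admissible. By Buchsbaum–Eisenbud [BE], the signed submaximal Pfaffians of $\mathbf Q$ minimally generate a Gorenstein ideal $\operatorname{Ann}(g)$ of socle degree $2N-1$. The rows of $\mathbf Q$ generate their syzygies, and the vector of Pfaffians generates $\ker\mathbf Q$.

The Pfaffians are $\mathbf u=(u_1,\dots,u_{N+1})^t$, of degree $N$, and for odd $N$ one further form $h$, of degree $N+1$. So $g$ is compressed and $U(g)=\langle u_i\rangle$. For odd $N$ we have $Q\mathbf u=-h\mathbf x$, so $T_1h\subset(U(g))$. In both parities it follows that
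$$U(g)T_{N-1}=\ker g.\tag{2.3}$$

For odd $N$ and general $Q$, the forms $u_1,u_2,u_3$ have only finitely many common zeros. Indeed, $\mathbf u(p)$ spans the radical of $Q(p)$ on $\mathbf x(p)^\perp$. Requiring this radical to lie in a given subspace of codimension $2$ is a condition of codimension $2$.

We also need the bound
$$\kappa(3,N)\le \tfrac32N(N+1).\tag{2.4}$$
Take $N+1$ general lines $\ell_i$, and let $g$ be the sum of the evaluations at their intersection points. Then $g$ is compressed and $U(g)$ has basis $u_i=\prod_{j\ne i}\ell_j$. The products $u_iu_j$ are independent. In a linear dependence, restriction to $\ell_i=0$ removes $u_i^2$; then divide by $\prod\ell_j$ and evaluate at the intersection points. Thus $\dim K(g)=\binom{2N+2}2-\binom{N+2}2$, which gives (2.4).

## 3. The degeneration

Let $T=k[x_1,\dots,x_m]$ with $m\ge3$, let $S=T[w]$, and let $N\ge2$. Setting $w=1$ identifies $S_j$ with $P_j=T_0\oplus\dots\oplus T_j$. The inclusion $P_{j-1}\subset P_j$ is then multiplication by $w$. On $P_j$ we have $\partial_w=j-E$, where $E=\sum x_i\partial_i$. A functional on some of the summands $T_i$ is extended by zero to the others.

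Call $f\in P_{2N-1}^*$ *regular* if the form $f(ab)$ is nondegenerate on $P_{N-2}$ and on $P_{N-1}$. For regular $f$ we use the following notation.

- $f'$ is the restriction of $f$ to $P_{2N-3}$.
- For $v\in T_{N-1}$, $\hat v\in v+P_{N-2}$ is the polynomial orthogonal to $P_{N-2}$. Its component of degree $N-2$ is $\theta'(v)$.
- For $r\in T_N$, $\tilde r\in r+P_{N-1}$ is the polynomial orthogonal to $P_{N-1}$. Its component of degree $N-1$ is $\theta(r)$.
- $V=U(f')=\{\hat v:v\in T_{N-1}\}$ and $H(v,v')=f(\hat v\hat v')$.

Let $g\in T_{2N-1}^*$ be compressed, let $U=U(g)$, and put
$$F_\varepsilon=g+\varepsilon f.$$
Choose a linear map $\sigma:T_{N-1}\to T_N$ with $g(\sigma(v)v')=H(v,v')$. For $\varepsilon\neq0$ the form $F_\varepsilon$ is compressed. The space $U(F_\varepsilon)$ is spanned by
$$\tilde u\quad(u\in U),\qquad v_\varepsilon=\hat v-\varepsilon\,\widetilde{\sigma(v)}\quad(v\in T_{N-1}),$$
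since these are $F_\varepsilon$-orthogonal to $P_{N-1}$ and span a space of dimension $\dim T_N$. As $\varepsilon\to0$, it tends to
$$U_0=wV\oplus\tilde U\subset S_N.$$

### The lattice example

Let $\Gamma=\{\alpha\in\mathbb N^m:|\alpha|\le N-2\}$, and take
$$f=\sum_{\alpha\in\Gamma}\mathrm{ev}_\alpha+\nu,\qquad \nu\in T_{2N-2}^*\text{ general}.$$
The Lagrange polynomials $e_\alpha=\binom{N-2-\sum x_i}{N-2-|\alpha|}\prod_i\binom{x_i}{\alpha_i}$ form a basis of $P_{N-2}$, and each has degree exactly $N-2$. We have
$$\widehat{x^\beta}=\prod_i\prod_{0\le j<\beta_i}(x_i-j),\qquad H(v,v')=\nu(vv').$$
So $f$ is regular. Orthogonality to $e_\alpha$ gives $\tilde u(\alpha)=-\nu(ue_\alpha)$. For a fixed $u\ne0$ and general $\nu$, all these values are nonzero.

**Lemma 3.1.** *Let $R$ have at least three variables, let $N\ge2$, and let $g\in R_{2N-1}^*$ be general. Then $U(g)R_{N-1}=\ker g$ and $U(g)R_N=R_{2N}$.*

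*In the construction above, with $g$ general, $U_0S_{N-1}$ has codimension $1$, both for the lattice example and for general $f$.*

*Proof.* The first equality holds in three variables by (2.3). Suppose it holds for $T$. In the lattice example, $VP_{N-1}$ consists of all polynomials in $P_{2N-2}$ vanishing on $\Gamma$. Hence $VP_{N-1}+\tilde uP_{N-2}=P_{2N-2}$. Modulo $P_{2N-2}$, the product $U_0P_{N-1}$ is $UT_{N-1}=\ker g$. So it has codimension $1$. Semicontinuity gives the same for general $f$, and gives the first equality for $S$.

If $\Lambda\ne0$ annihilates $U(g)R_N$, then $R_1\circ\Lambda=kg$. Some nonzero linear form then annihilates $\Lambda$, hence $g$. This is impossible for compressed $g$. ∎

In particular, $\Lambda\mapsto\varphi_\Lambda$ is injective for general $g$ when $N\ge2$.

### The limit of $K(F_\varepsilon)$

**Proposition 3.2.** *Let $f$ be regular and $g$ general. In suitable coordinates, the spaces $K(F_\varepsilon)$ and their maps $\varphi$ specialize to a space $K_0$ and maps $\varphi_x:U_0\to S_{N-1}$, for $x\in K_0$. There is an embedding*
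$$K_0\hookrightarrow K(g)\oplus K(f')\oplus k,\qquad x\mapsto(\Lambda,\lambda,c),$$
*with the following properties, where $\lambda'=\lambda+cf'\partial_w$.*

*(a) The form $H(\varphi_\Lambda(u),v)-\lambda(\tilde u\hat v)$ on $U\times T_{N-1}$ is Hankel.*

*(b) $\varphi_x(wb)=w\varphi_{\lambda'}(b)+cb$ for $b\in V$.*

*(c) Suppose $\lambda'=0$, and put $\chi=\varphi_\Lambda+c\theta$. Then $\varphi_x(\tilde u)=\widehat{\chi(u)}$, and (a) says exactly that $H(\chi(u),v)$ is Hankel.*

*Proof.* Fix a complement $G$ of $kg$ in $T_{2N-1}^*$. For general $\varepsilon$, each element of $S_{2N}^*$ is uniquely of the form $L+cF_\varepsilon\partial_w$, where
$$L=\Lambda+\varepsilon(\gamma+\lambda),\qquad \Lambda\in T_{2N}^*,\quad\gamma\in G,\quad\lambda\in P_{2N-2}^*.$$
It lies in $K(F_\varepsilon)$ exactly when $L$ does. This means that the following expressions, which are polynomial in $\varepsilon$, vanish:
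$$\begin{aligned}L(\tilde u\tilde u')&=\Lambda(uu')+O(\varepsilon),\\ \varepsilon^{-1}L(v_\varepsilon v'_\varepsilon)&=\lambda(\hat v\hat v')+O(\varepsilon),\\ \varepsilon^{-1}L(\tilde uv_\varepsilon)&=\gamma(uv)+\lambda(\tilde u\hat v)-\Lambda(u\sigma(v))+O(\varepsilon).\end{aligned}$$
Let $K_0$ be the limit of the solution spaces in the coordinates $(\Lambda,\gamma,\lambda,c)$. The first two equations give $\Lambda\in K(g)$ and $\lambda\in K(f')$. Since $\Lambda(u\sigma(v))=H(\varphi_\Lambda(u),v)$, the third gives (a). It also determines $\gamma$, by Lemma 3.1.

For $a\in U(F_\varepsilon)$, write $\varphi_L(a)=\hat v+\pi$ with $\pi\in P_{N-2}$. Test (2.1) against $y\in P_{N-2}$ and against $\tilde r$. This gives
$$f(\pi y)=\lambda(ay),\qquad g(vr)=L(a\tilde r).$$
So $v$ and $\pi$ are regular at $\varepsilon=0$. Adding $c\partial_w$, the limit map is
$$\varphi_x(wb)=w\varphi_\lambda(b)+c\,\partial_w(wb),\qquad \varphi_x(\tilde u)=\widehat{\varphi_\Lambda(u)}+\pi+c\,\partial_w\tilde u,$$
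where $f(\pi y)=\lambda(\tilde uy)$ for $y\in P_{N-2}$. This proves (b).

Now let $\lambda=-cf'\partial_w$. By the Leibniz rule and orthogonality, $\lambda(\tilde uy)=-cf(y\,\partial_w\tilde u)$. So $\pi+c\partial_w\tilde u$ lies in $V$, and its top component is $c\theta(u)$. Finally, up to a Hankel form, $\lambda(\tilde u\hat v)$ equals
$$-cf\big((2N-2-E)(\tilde u\hat v)\big)=-cf\big(\hat v\,(N-E)\tilde u\big)=-cH(\theta(u),v).$$
This proves (c). ∎

Since $\dim K_0\ge\kappa(m+1,N)$, we obtain
$$\kappa(m+1,N)\le\kappa(m+1,N-1)+\kappa(m,N)+1.\tag{3.1}$$

### A criterion for improving (3.1)

Let $N\ge3$ and $\mathcal M=\operatorname{Hom}(T_{N-1},T_{N-2})$. For $\lambda\in K(f')$, define $\psi_\lambda\in\mathcal M$ by letting $\psi_\lambda(v)$ be the component of degree $N-2$ of $\varphi_\lambda(\hat v)$. The space $\overline K=\{\psi_\lambda\}$ contains the derivations $D$ of $T$. It also contains $\theta'=\psi_{f'\partial_w}$.

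Let $e(n,N)$ be the dimension of $\{\Lambda\in K(F):\varphi_\Lambda(U(F))\subset(z)\}$, for a general form $F$ of degree $2N-1$ in $n$ variables and a general linear form $z$. For general $f'$,
$$\dim\overline K=\kappa(m+1,N-1)-e(m+1,N-1).$$

**Definition.** A subspace $A\subset\mathcal M$ is *detected* if there are a compressed $g\in T_{2N-1}^*$ and $\mu\in T_{2N-2}^*$ such that the system
$$\mu\big(v\varphi_\Lambda(u)+u\psi(v)\big)=\gamma(uv)\qquad(u\in U(g),\ v\in T_{N-1}),\tag{3.2}$$
in the unknowns $(\Lambda,\psi,\gamma)\in K(g)\oplus A\oplus T_{2N-1}^*$, has only the multiples of $(0,0,g)$ as solutions. The same then holds for general $(g,\mu)$. The pair $(m,N)$ is *good* if some line in $\mathcal M$ is detected.

**Proposition 3.3.** *Let $f'$ be general.*

*(a) If an $s$-dimensional subspace of $\overline K$ is detected, then*
$$\kappa(m+1,N)\le\kappa(m+1,N-1)+1-s.$$
*In particular, if a complement of $D$ in $\overline K$ is detected, then $\kappa(m+1,N)\le m+1+e(m+1,N-1)$.*

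*(b) If $(m,N)$ is good, then $\kappa(m+1,N)\le\kappa(m+1,N-1)$. Moreover, for general $f,g$, the form $H((\varphi_\Lambda+c\theta)(u),v)$ is Hankel only for $(\Lambda,c)=(0,0)$.*

*Proof.* (a) Apply (2.1) for $f'$ to $\tilde u-u\in P_{N-1}$. This gives
$$\lambda(\tilde u\hat v)=\lambda(u\hat v)-f(u\varphi_\lambda(\hat v)).$$
Replacing $f$ by $f+\tau\mu$ leaves $f'$ unchanged. It adds $\tau\mu(v\varphi_\Lambda(u)+u\psi_\lambda(v))$ to the form in Proposition 3.2(a). Letting $\tau\to\infty$, we see that for general $\tau$ that condition imposes at least $\dim K(g)+s$ independent equations on $(\Lambda,\lambda)$.

(b) We claim that the maps $\theta'$ span $\mathcal M$ as $f'$ varies. In the lattice example, replace the nodes $0,\dots,N-2$ on the $i$-th axis by distinct numbers $a_{ij}$. Then $\widehat{x^\beta}=\prod_i\prod_{j<\beta_i}(x_i-a_{ij})$. Changing $a_{1,N-2}$ changes $\theta'$ by a multiple of $v\mapsto v(1,0,\dots,0)x_1^{N-2}$. The $GL_m$-translates of this map span $\mathcal M$, which proves the claim.

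For $(g,\mu)$ detecting a line, the $\psi\in\mathcal M$ that occur in solutions of (3.2) form a proper subspace. Hence $k\theta'$ is detected for general $f'$, and (a) applies with $s=1$. The last assertion follows from the same limit $\tau\to\infty$, with $\lambda=-cf'\partial_w$, and Proposition 3.2(c). ∎

**Lemma 3.4.** *(a) $e(n,N)\le1$ for $n\ge4$.*

*(b) $e(n,N)=0$ for $n\ge5$ and $N\ge2$.*

*(c) If $N\ge2$ and $\kappa(4,N)\le5$, then $e(4,N)=0$.*

*Proof.* (a) For $N=1$ the condition says that $\Lambda$ annihilates $U(F)S_1$, so $e(n,1)=1$. We show that $e(n,N)\le e(n,N-1)$.

Suppose $x\in K_0$ and $\varphi_x$ takes values in $(z)$. Reducing Proposition 3.2(b) modulo $(w,z)$ gives $c=0$. Hence $\varphi_\lambda$ takes values in $(z)$. If also $\lambda=0$, then $\widehat{\varphi_\Lambda(u)}\in V\cap(z)$. This intersection is zero for $z=w$, hence for general $z$, so $x=0$. The inequality follows.

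(b) It suffices to treat $N=2$. Take $f=\mathrm{ev}_0+\nu$ and $z=w+\ell$, with $\ell\in T_1$ general. A nonzero $x$ as above has $c=0$ and, after scaling, $\lambda=\mathrm{ev}_0$. The formula in the proof of Proposition 3.2 gives $\varphi_x(\tilde u)=\varphi_\Lambda(u)-\nu(u)w$. Thus $\varphi_\Lambda(u)=-\nu(u)\ell$. But the maps $\varphi_\Lambda$ with values in $k\ell$ form a space of dimension $e(n-1,2)\le1$. So this fails for general $\nu$.

(c) Otherwise, for general $z,z'$ there are nonzero maps $\varphi_\Lambda,\varphi_{\Lambda'}$ with values in $(z)$ and $(z')$. They are independent, since a nonzero form has finitely many linear factors. As $\kappa(4,N)\le5$, their span contains a derivation $\partial\ne0$. So $\partial U(F)$ vanishes on the general subspace $z=z'=0$.

By Lemma 3.1, $U(F)$ defines a finite map $k^4\to U(F)^*$. Its differential is injective at a general point, a contradiction. ∎

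## 4. Detection in three variables

In this section $T=k[x_1,x_2,x_3]$ and $g$ comes from an admissible matrix $Q$. Put $\mathfrak b=\operatorname{Ann}(g)$, so that $\dim\mathfrak b_{N+1}=3N+3$.

**Proposition 4.1.** *The pair $(3,N)$ is good for $N\ge9$.*

*Proof.* Take $Q$ and $\mu$ general, and put $J=\mathfrak b\cap\operatorname{Ann}(\mu)$. By (2.2), $J_N=0$. Also $J_{N+1}=0$ for $N\ge10$, while $\dim J_{10}=2$ for $N=9$.

First consider a solution of (3.2) with $\psi=0$. Write $\boldsymbol\varphi=(\varphi_\Lambda(u_i))_i$ and $b=Q\boldsymbol\varphi$. If $\sum a_iu_i=0$ with $\deg a_i\le N-1$, then (2.1) and (3.2) give
$$\sum a_i\varphi_\Lambda(u_i)\in J.\tag{4.1}$$
We show that $\boldsymbol\varphi=0$.

*$N$ even.* By (4.1), $b=0$. The kernel of $Q$ is generated by $\mathbf u$, which has degree $N$. So $\boldsymbol\varphi=0$.

*$N$ odd.* By (4.1), $\mathbf x^t\boldsymbol\varphi=0$ and $b_i\in J_{N+1}$ for $i\ge4$. Skew-symmetry gives $\mathbf u^tb=h\,\mathbf x^t\boldsymbol\varphi=0$. We claim that $b_i=0$ for $i\ge4$. This is clear for $N\ge11$; the case $N=9$ is treated below.

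Given the claim, $(x_1,x_2,x_3)$ and $(b_1,b_2,b_3)$ are both orthogonal to $(u_1,u_2,u_3)$. These three forms have no common factor, so the cross product of the first two vectors is $q\,(u_1,u_2,u_3)$ for some $q\in T_2$.

If $Q_i$ denotes the $i$-th row, then $x_2Q_3-x_3Q_2$ is a cubic syzygy of $\mathbf u$. So (4.1) gives $qu_1\in\operatorname{Ann}\mu$, and (2.2) gives $q=0$. Hence $b=\alpha\mathbf x$ for a form $\alpha$. Thus $(\boldsymbol\varphi,-\alpha)\in\ker\mathbf Q$, and this vector vanishes for degree reasons.

*The claim for $N=9$.* Let $\mathfrak a=(u_1,u_2,u_3)$. Since $\sum_{i\le3}x_iu_i=0$, this height-two ideal is generated by the minors of a $2\times3$ matrix. It is therefore unmixed. Consider the following open condition on pencils $\langle a,a'\rangle\subset\mathfrak b_{10}$:
$$au+a'u'\in\mathfrak a,\quad u,u'\in\langle u_4,\dots,u_{10}\rangle\quad\Longrightarrow\quad u=u'=0.\tag{4.2}$$
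It holds for $\langle x_1u_0,x_2u_0\rangle$ with $u_0\in U(g)$ general. Indeed, $u_0$ is a nonzerodivisor modulo $\mathfrak a$, and $\mathbf x$ spans the linear syzygies of $\mathbf u$.

The Grassmannian of pencils has dimension $56$. A pencil without common factor imposes $2\dim T_6=56$ conditions on $\mu$. So $J_{10}$ satisfies (4.2), provided it has no common factor.

By Bertini's theorem, the reducible forms in $\mathbb P(\mathfrak b_{10})=\mathbb P^{29}$ form a set of dimension at most $28$. Each imposes $28$ conditions on $\mu$, so only finitely many lie in $\mathbb P(J_{10})$. Hence $J_{10}$ has no common factor. Now $\sum_{i\ge4}b_iu_i\in\mathfrak a$ and (4.2) prove the claim.

So $\psi=0$ forces $\Lambda=0$ and $\gamma\in kg$. Since $J_N=0$, every bilinear form on $U(g)\times T_{N-1}$ equals $\mu(u\psi(v))$ for some $\psi$. The space of these forms has dimension
$$\tfrac12N(N+1)^2>(2N+1)^2=\dim T_{2N}+\dim T_{2N-1}.$$
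Hence some $\psi$ occurs in no solution of (3.2), and $k\psi$ is detected. ∎

**Proposition 4.2.** *Let $N\ge13$. Every subspace $A\subset\mathcal M$ with $A\cap D=0$ and $s=\dim A\le N-3$ is detected.*

*Proof.* Write $\psi_p(v)=\psi(v)(p)$. Let $I_Z$ denote the space of forms of degree $N-3$ vanishing on a finite set $Z$.

*Step 1: if $\psi\notin D$ and $p$ is general, then $\psi_p$ is nonzero on the forms singular at $p$.* Otherwise $\psi$ is given by a rational vector field $\xi$ with coefficients of degree $0$. For every linear form $\ell$, the product $\ell^{N-2}\xi(\ell)$ is a polynomial, so $\xi(\ell)$ has poles only along $\ell$. Writing $\ell$ as a sum of two other linear forms shows that it has no poles. So $\xi$ is constant, and $\psi\in D$.

*Step 2.* Let $q$ be a general conic and $p,p'$ general points on it. We claim that the conditions
$$\psi_p(qI_p)=0,\qquad\psi_{p'}(qI_{p'})=0$$
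have rank at least $\min(2,\dim A')$ on any given subspace $A'\subset A$.

The spaces $qq'T_{N-5}\subset qI_p\cap q'I_p$, for conics $q,q'$ through $p$, span the forms singular at $p$. So Step 1 gives rank at least $1$ when $A'\neq0$.

Suppose the rank is $1$ on a plane $\langle\psi,\psi'\rangle$. Then $\psi'_p=\rho(q)\psi_p$ on $qI_p$, where $\rho(q)$ does not depend on the general point $p$ of $q$. Comparing on $qq'T_{N-5}$ at a common point of two general conics gives $\rho(q)=\rho(q')$. So $\rho$ is constant, and Step 1 gives $\psi'-\rho\psi\in D$, a contradiction.

*Step 3.* Take $\lceil s/2\rceil$ general conics, with two general points on each. Call the points $p_4,p_5,\dots$, and let $Z$ be their set. Let $q_j$ be the chosen conic through $p_j$, so that $q_4=q_5$, $q_6=q_7$, and so on. All indices are at most $N+1$. By Step 2, no nonzero $\psi\in A$ satisfies $\psi_{p_j}(q_jI_{p_j})=0$ for all $j$.

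The same holds with $I_Z$ in place of $I_{p_j}$. To see this, fix $j$. The functionals $y\mapsto\psi_{p_j}(q_jy)$, together with $\mathrm{ev}_{p_j}$, span a subspace of $T_{N-3}^*$ of dimension at most $N-2$. Evaluations at points of $q_j$ span a space of dimension $2N-5$, and evaluations at all points span $T_{N-3}^*$. So the evaluations at the other points of $Z$ are independent modulo that subspace. A functional in that subspace that vanishes on $I_Z$ therefore vanishes on $I_{p_j}$.

*Step 4.* Let $\mathcal L$ be the space of matrices $Q$ whose $j$-th column vanishes at $p_j$, for each $p_j\in Z$. For $Q\in\mathcal L$ and $i\ge4$, define $E_i(\psi)\in T_{N-3}^*$ by
$$E_i(\psi)(y)=\sum_{p_j\in Z}\psi_{p_j}(Q_{ij}y).$$
By Step 3, the map $\psi\mapsto(E_i(\psi)|_{I_Z})_i$ is injective on $A$ when $Q$ is block diagonal with blocks $\left(\begin{smallmatrix}0&q_j\\-q_j&0\end{smallmatrix}\right)$. Hence it is injective for general $Q\in\mathcal L$.

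A general $Q\in\mathcal L$ is admissible. Away from $Z$, the count in §2 is unchanged. At $p_j$, the kernel of $\mathbf Q$ is exactly the $j$-th coordinate line. So $u_i(p_j)\ne0$ exactly when $i=j$. Put
$$\mu_0=\sum_ju_j(p_j)^{-1}\mathrm{ev}_{p_j}.$$

*Step 5.* The rows $i\ge4$ of $Q$ are syzygies of $\mathbf u$. Thus a solution of (3.2) gives elements $b_i=\sum_jQ_{ij}\varphi_\Lambda(u_j)\in\mathfrak b_{N+1}$ with
$$\mu(b_iy)+\sum_j\mu\big(u_j\psi(Q_{ij}y)\big)=0\qquad(i\ge4,\ y\in T_{N-3}).\tag{4.3}$$
Regard (4.3) as a system in independent unknowns $b_i\in\mathfrak b_{N+1}$ and $\psi\in A$. Take $\mu=\mu_0+\varepsilon\mu_1$ with $\mu_1$ general. Suppose there is a power series solution with nonzero constant term $(b^0,\psi^0)$.

The terms of order $0$, restricted to $I_Z$, give $\psi^0=0$. The terms of order $1$ then give
$$b_i^0\circ\mu_1\in W_i:=E_i(A)+\langle\mathrm{ev}_p:p\in Z\rangle.$$
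For $N\ge13$,
$$\operatorname{codim}W_i\ge\tbinom{N-1}2-(2N-5)\ge3N+3=\dim\mathfrak b_{N+1}.$$
The incidence count gives $b_i^0=0$, a contradiction.

So (4.3) has only the zero solution for some $(Q,\mu)$, hence for general $(Q,\mu)$. Thus $\psi=0$ in (3.2), and the proof of Proposition 4.1 finishes the argument. ∎

## 5. Detection in four and five variables

We use the following dimension count. If $T$ has three or four variables, $M\ge3$, and $g\in T_{2M-1}^*$ is compressed, then $\dim U(g)\cdot\dim T_{M-1}\ge\dim T_{2M-1}$. The product lies in $\ker g$, so
$$U(g)\otimes T_{M-1}\text{ contains a nonzero relation.}\tag{5.1}$$
The same count applies in four variables with $M=2$.

**Lemma 5.1.** *Let $S$ have four or five variables and let $M\ge2$. For a general pair $g',g''\in S_{2M-1}^*$, we have $U(g')U(g'')=S_{2M}$.*

*Proof.* **Four variables, $M=2$.** Let $g',g''$ be sums of evaluations on general sets $X,X'$ of five points of $\mathbb P^3$. No quadric contains $X\cup X'$. The ideal $I_X$ is Gorenstein, generated by the Pfaffians $\mathbf u$ of a skew $5\times5$ matrix $B$ of linear forms.

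Let $\Lambda$ annihilate $U(g')U(g'')$, which contains $(I_X)_2(I_{X'})_2$. Then $\mathbf u\circ\Lambda=\sum_{p\in X'}c_p\,\mathrm{ev}_p$ for some vectors $c_p\in k^5$. Let $\sum_{p\in X'} a_p\mathrm{ev}_p=0$ be the unique dependence on $S_1$; all $a_p$ are nonzero.

From $B\mathbf u=0$ we get $B(p)c_p=a_pb$ for a single vector $b$. By skew-symmetry, $b$ is orthogonal to all the $\mathbf u(p)$, which span $k^5$. So $b=0$, and $c_p\in\ker B(p)=k\mathbf u(p)$. After subtracting evaluations on $X'$, the functional $\Lambda$ annihilates $(I_X)_4$. Hence $\Lambda$ is a combination of evaluations on $X\cup X'$.

The space $U(g')$ contains a quadric $q$ whose values on $X$ are the coefficients of the linear dependence of $X$, all nonzero. Since $(I_{X'})_2\to k^X$ is bijective, $\Lambda(q(I_{X'})_2)=0$ forces the coefficients on $X$ to vanish. By symmetry, $\Lambda=0$.

**Five variables, $M=2$.** Degenerate both factors as in §3, using $f=\mathrm{ev}_{p'}+\nu'$ and $f=\mathrm{ev}_{p''}+\nu''$ with general data. The limits are $V'\oplus\tilde U'$ and $V''\oplus\tilde U''$ in $P_2$.

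Their product maps onto $T_4$, by the previous case. Its intersection with $P_3$ maps onto $T_1U'+T_1U''=T_3$. It contains $V'V''$, the space of all polynomials in $P_2$ vanishing at $p'$ and $p''$.

Take a nonzero relation $\sum u_i\otimes v_i\in U'\otimes T_1$. The product contains $\sum\tilde u_i(v_i-v_i(p''))\in P_2$. This polynomial vanishes at $p''$. At $p'$ it takes the value $-\nu'(\sum v_i(p'-p'')u_i)\ne0$. By symmetry, the product is all of $P_4$.

**Induction step, $M\ge3$.** Let $V\subset S_{M-1}$ be the space $U(\cdot)$ of a general form of degree $2M-3$. We first show that
$$V\,U(g'')=\ker g''.$$
Degenerate $U(g'')$ to $wV_1\oplus\tilde U_1$. By induction its product with $V$ contains $wS_{2M-2}$. Modulo $w$ the product is $T_{M-1}U_1$, which has codimension $1$. The equality follows by semicontinuity.

Now degenerate $U(g')$ to $wV\oplus\tilde U$, and let $\Lambda$ annihilate its product with $U(g'')$. Then $w\circ\Lambda=cg''$ for some $c$. If $c=0$, then $\Lambda\in T_{2M}^*$ annihilates $UT_M=T_{2M}$, so $\Lambda=0$.

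Suppose $c=1$. For $r\in T_M$, let $r^\sharp\in U(g'')$ be the element with top component $r$. For $u\in U$ we have
$$0=\Lambda(\tilde ur^\sharp)=\Lambda(u^\sharp r^\sharp)=\Lambda(ur)-g''\big((u^\sharp-u)(r^\sharp-r)\big).$$
So the last term is a Hankel form on $U\times T_M$. We show that this fails for general $g''$.

That term is a polynomial of degree two in the top component $\delta\in T_{2M-1}^*$ of $g''$. Its quadratic part is $H^{-1}(u\circ\delta,r\circ\delta)$, where $H$ is the form of §3 for $g''$. Suppose it is Hankel for all $\delta$. Polarizing at general $\mathrm{ev}_p$ and $\mathrm{ev}_q$ shows that $u(p)r(q)+u(q)r(p)$ is Hankel. Every relation in $U\otimes T_M$ is then a skew tensor, and so lies in $U\otimes U$.

Take a relation $\sum u_i\otimes a_i$ from (5.1), with the $u_i$ independent and $a_1\ne0$. Choose a linear form $\ell$ with $\ell a_1\notin U$, which is possible by compressedness. The relation $\sum u_i\otimes\ell a_i$ gives a contradiction. ∎

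**Proposition 5.2.** *The pairs $(4,N)$ with $N\ge4$, and $(5,N)$ with $N\ge3$, are good.*

*Proof.* Let $S=T[w]$ have $m\in\{4,5\}$ variables, and let $N\ge3$. We verify the definition of goodness for the ring $S$, using the forms $F_\varepsilon$ of §3.

Take $f$, $g$ and $\mu\in S_{2N-2}^*$ general. Write $\mu=\mu'+\nu$, with $\mu'=w\circ\mu\in P_{2N-3}^*$ and $\nu\in T_{2N-2}^*$. Put $V'=U(\mu')\subset S_{N-1}$. By semicontinuity and Lemma 3.1, it suffices to find $\psi$ such that
$$\mu\big(v\varphi_x(u)+a\,u\psi(v)\big)=\gamma(uv)\qquad(u\in U_0,\ v\in S_{N-1}),\tag{5.2}$$
with $x\in K_0$ and $a\in k$, forces $a=0$ and $x=0$.

*Step 1: forcing $a=0$, for $(m,N)\ne(4,3)$.* Restrict (5.2) to $wV\times V'$. Proposition 3.2(b) shows that $a\,\mu'(b\,\psi(v))$ is a Hankel form in $(b,v)\in V\times V'$. We can choose $\psi$ so that this forces $a=0$, provided some relation in $V\otimes V'$ lies outside $(V\cap V')\otimes V'$.

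If none does, then by symmetry between $V$ and $V'$ all relations lie in $(V\cap V')^{\otimes2}$. The space of relations has dimension $(\dim V)^2-\dim S_{2N-2}>0$. By (2.2), $V\cap V'=0$ except for $(m,N)=(5,3)$ and $(5,4)$. In those cases $\dim(V\cap V')=5$, while the spaces of relations have dimensions $30$ and $190$. Both exceed $25$. So $\psi$ exists.

*Step 2: solutions with $a=0$.* This step also applies to $(m,N)=(4,3)$. For $b\in V$ and $v\in S_{N-1}$, (5.2) reads
$$\mu'(v\varphi_{\lambda'}(b))=(w\circ\gamma-c\mu)(bv).$$
The left side vanishes for $v\in V'$. Lemma 5.1 gives $w\circ\gamma=c\mu$. Hence $\varphi_{\lambda'}=0$, and so $\lambda'=0$.

By Proposition 3.2, with $\chi=\varphi_\Lambda+c\theta$,
$$\varphi_x(wb)=cb,\qquad\varphi_x(\tilde u)=\widehat{\chi(u)},\qquad H(\chi(u),v)\text{ is Hankel}.\tag{5.3}$$
Evaluating (5.2) on $(\tilde u,wy)$ gives
$$\mu'\big(\widehat{\chi(u)}\,y\big)=c\,\mu(\tilde uy)\qquad(u\in U,\ y\in S_{N-2}).\tag{5.4}$$
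In particular, if $c=0$, then $\widehat{\chi(u)}\in V\cap V'$ for all $u$.

Fix $f,g,\mu'$, and suppose that a solution with $c=1$ exists for general $\nu$. The set of $\nu$ for which (5.3) and (5.4) are solvable with $c=1$ is an affine subspace, so it is everything. Subtracting solutions, we get for every $\nu$ a map $\chi_\nu\in\{\varphi_\Lambda:\Lambda\in K(g)\}$ such that
$$H(\chi_\nu(u),v)\text{ is Hankel},\qquad\mu'\big(\widehat{\chi_\nu(u)}\,y\big)=\nu(uy).\tag{5.5}$$

*Step 3: $m=4$, $N\ge4$.* Here $V\cap V'=0$, so $c=0$ implies $x=0$. Suppose (5.5) holds for general $f$. Its second equation determines $\chi_\nu$ from $f',g,\mu'$ alone. For $\nu=\mathrm{ev}_p$ it gives $\chi_\nu(u)=u(p)v_p$ with $v_p\ne0$.

Varying the component of $f$ in degree $2N-2$ adds an arbitrary form $\delta(vv')$ to $H$. So $\delta(\chi_\nu(u)v)$ is Hankel for every $\delta$. Each relation $\sum u_i\otimes a_i\in U\otimes T_{N-1}$ then satisfies $v_p\sum u_i(p)a_i=0$ for all $p$, so it is zero. This contradicts (5.1).

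*Step 4: $m=5$, $N\ge4$.* By Step 3, $(4,N)$ is good. So (5.3) and Proposition 3.3(b) give $\Lambda=0$ and $c=0$.

*Step 5: $(m,N)=(5,3)$.* Now $T$ has four variables. The space $Y=\{v\in T_2:\hat v\in V'\}$ has dimension $5$ and depends only on $f',\mu'$. Put
$$\mathcal K=\{\varphi_\Lambda:\Lambda\in K(g),\ H(\varphi_\Lambda(u),v)\text{ is Hankel}\}.$$
We claim that $\dim\mathcal K\le9$, and that no nonzero element of $\mathcal K$ takes its values in $Y$.

Replace $f$ by $f+\tau\delta$ and let $\tau\to\infty$. It then suffices to prove the claim with $H(v,v')=\delta(vv')$, for general $\delta\in T_4^*$. This is the problem of Step 2 for $(m,N)=(4,3)$, and we pass to its limit.

In that problem, the spaces playing the roles of $V,V'$ are six-dimensional spaces $V_1,V_1'\subset T_2$ attached to general cubics. The space playing the role of $U$ has dimension $4$. By (2.2), $\dim(V_1\cap V_1')=2$ and $Y\cap V_1\cap V_1'=0$.

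The limit solutions with $c=0$ take values in $V_1\cap V_1'$, so they form a space of dimension at most $8$. None of them except zero takes values in $Y$. A limit solution with $c\ne0$ has $V_1$ in its image, and $\dim V_1>\dim Y$. This proves the claim.

Return to $(5,3)$. If $c=0$, then $\varphi_\Lambda\in\mathcal K$ takes values in $Y$, so $x=0$. If (5.5) held, $\chi_\nu\in\mathcal K$ would determine $\nu$ on $UT_1$. This would give $\dim\mathcal K\ge\dim UT_1\ge10$, a contradiction. ∎

## 6. Detection when $\kappa(m,N)=m$

**Proposition 6.1.** *Suppose $N\ge3$ and $\kappa(m,N)=m$. Let $A\subset\mathcal M$ satisfy $A\cap D=0$.*

*(a) If $m\ge5$, then $(m,N)$ is good.*

*(b) If $m=4$ and $\dim A+4\le\binom{N-1}2$, then $A$ is detected.*

*(c) If $(m,N)=(6,3)$, then $A$ is detected.*

*Proof.* Work in $S=T[w]$, with $m$ variables. For a general form, every $\varphi_\Lambda$ is a derivation, and $\mu(v\partial u+u\partial v)$ is Hankel. By semicontinuity and Lemma 3.1, $A$ is therefore detected if for some $\mu$ no nonzero $\psi\in A\oplus D$ makes $\mu(u\psi(v))$ Hankel on $U_0\times S_{N-1}$. That form is Hankel exactly when $\mu$ annihilates
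$$C_\psi=\Big\{\sum u_i\psi(v_i):u_i\in U_0,\ v_i\in S_{N-1},\ \sum u_iv_i=0\Big\}.$$

For (a) and (b), use the lattice example. For $|\beta|=N-2$, put $\eta_\beta=w\prod_i\prod_{j<\beta_i}(x_i-jw)$. If linear forms $\ell,\ell'$ vanish at the point $(\beta,1)$, then $\eta_\beta\ell$ and $\eta_\beta\ell'$ lie in $U_0$. Hence
$$\eta_\beta\big(\ell'\psi(\ell y)-\ell\psi(\ell'y)\big)\in C_\psi\qquad(y\in S_{N-2}).\tag{6.1}$$

(a) Let $\psi_0(v)=v(q)h$, where $q$ is a general point and $0\ne h\in S_{N-2}$. By (6.1), $C_{\psi_0}\ne0$.

Let $\psi=a\psi_0+\partial$ with $\partial\ne0$. Choose $\beta$ so that $(\beta,1)$ is not proportional to $\partial$. For $y$ vanishing at $q$, the element (6.1) is $\eta_\beta y(\ell'\partial\ell-\ell\partial\ell')$. Here $y$ ranges over a space of dimension at least $m-1$, and the last factor spans a space of dimension $m-2$. Leading monomials give
$$\dim C_\psi\ge(m-1)+(m-2)-1\ge m+1.$$
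The incidence count on $\mathbb P(k\psi_0\oplus D)=\mathbb P^m$ shows that $k\psi_0$ is detected.

(b) Let $\psi\ne0$, and put $\xi_i=w\psi(x_iy)-x_i\psi(wy)$. If all $\xi_i$ vanished for all $y$, then $\psi(v)/v$ would be the same rational function of degree $-1$ for all monomials $v$. This would force $\psi=0$. So we may assume $\xi_1\ne0$ for some $y$.

By (6.1), $wC_\psi$ contains $\eta_\beta h_\beta$, where
$$h_\beta=(x_2-\beta_2w)\xi_1-(x_1-\beta_1w)\xi_2.$$
Fix a monomial order with all $x_i>w$. Consider the largest monomial occurring in any $h_\beta$. Its coefficient is a nonzero affine function of $(\beta_1,\beta_2)$, so it vanishes for at most $N-1$ of the $\binom N2$ values of $\beta$. For the other values, the products $\eta_\beta h_\beta$ have distinct leading monomials. Hence $\dim C_\psi\ge\binom{N-1}2$, and the incidence count applies.

(c) Take $f$ and $\mu$ general, and put $\mu'=w\circ\mu$ and $V'=U(\mu')$. By (2.2), $\dim(V\cap V')=9$. So the map $V\to S_1^*$, $b\mapsto b\circ\mu'$, is onto.

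We also have $(V\cap V')S_2=S_4$. To check this, write $S_1=A_1\oplus A_2\oplus A_3$ with $\dim A_i=2$. Specialize $f'$ and $\mu'$ to two general trilinear forms on $A_1\times A_2\times A_3$. Both are compressed, and $V\cap V'=A_1^2+A_2^2+A_3^2$. This space has dimension $9$ and generates $S_4$.

Suppose $\mu(u\psi(v))=\gamma(uv)$. Taking $u\in w(V\cap V')$ gives $w\circ\gamma=0$. Then $\mu'(b\,\psi(v))=0$ for all $b\in V$, so $\psi=0$. ∎

## 7. Proof of Theorem A and Corollary B

By Lemma 2.1, it suffices to prove the corresponding statements about $\kappa(n,N)=n$.

**Part 3.** Propositions 4.1, 5.2 and 3.3(b) give
$$\kappa(4,N)\le\kappa(4,N-1)\quad(N\ge9),\qquad\kappa(5,N)\le\kappa(5,N-1)\quad(N\ge4).\tag{7.1}$$

**Part 1.** By [Sz], $\kappa(n,2)=n$ for $n=6$ and for $n\ge8$. We prove $\kappa(n,N)=n$ for all $N\ge3$ by induction on $n\ge6$.

The pair $(n-1,N)$ is good for every $N\ge3$. For $n=6$ this is Proposition 5.2. For $n\ge7$ it follows from the induction hypothesis and Proposition 6.1(a). Hence $\kappa(n,N)\le\kappa(n,N-1)$, which completes the step for $n\ne7$.

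For $n=7$, Lemma 3.4(b) gives $e(7,2)=0$. Propositions 6.1(c) and 3.3(a) then give $\kappa(7,3)=7$, and monotonicity gives the rest.

**Part 2, $n=4$.** By (3.1), (2.4) and (7.1),
$$\kappa(4,12)\le\kappa(4,8)\le4+\sum_{N=2}^8\big(\tfrac32N(N+1)+1\big)=368.$$
Let $N\ge13$. In a complement of $D$ in $\overline K$, choose a subspace of dimension $\min(N-3,\dim\overline K-3)$. Propositions 4.2 and 3.3(a) give
$$\kappa(4,N)\le\max\{\kappa(4,N-1)-(N-4),\ 4+e(4,N-1)\}.$$
Since $\sum_{N=13}^{32}(N-4)=370$ and $e\le1$, we get $\kappa(4,32)\le5$. Lemma 3.4(c) gives $e(4,32)=0$, so $\kappa(4,33)=4$. By (7.1), $\kappa(4,N)=4$ for all $N\ge33$, that is, for all odd $d\ge65$.

**Part 2, $n=5$.** By (3.1) and (2.4), $\kappa(4,2)\le14$ and $\kappa(4,3)\le33$. Hence
$$\kappa(5,32)\le\kappa(5,3)\le5+15+34=54\le\tbinom{32}2.$$
We have $\kappa(4,33)=4$ and $e(5,32)=0$. Propositions 6.1(b) and 3.3(a) give $\kappa(5,33)=5$, and (7.1) completes the proof. ∎
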